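\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}

\title[Martin compactification of the Cao--He surface]{Martin compactification of the Cao--He surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31C35, 53C21, 35K08}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Cao and He: for a certain complete surface $\Sigma$ of negative curvature, the Martin compactification associated with $\calL=\Delta-1$ is a closed half disk, all of its boundary points are minimal, and it agrees with the geometric compactification. We lift the equation to $\Real^5$ and find the limit of one logarithmic derivative of the Green's function. No special functions or contour integrals are needed. We also prove their uniqueness theorem for positive eigenfunctions, with a necessary correction to its printed growth hypothesis. The application to Ricci solitons is not affected by this correction.
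\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we revisit the description, due to H.-D. Cao and C. He \cite{CH}, of the positive solutions of $\Delta W=W$ on a particular negatively curved surface. They were led to this equation by the deformation theory of three-dimensional steady Ricci solitons \cite{CHsoliton}.

The theory of R. Martin \cite{Martin} represents the positive solutions of an elliptic equation as integrals over an ideal boundary, whose points are limits of quotients of the Green's function. To use it, one has to identify that boundary. For the Laplacian of a Cartan--Hadamard manifold with pinched negative curvature, M. Anderson and R. Schoen \cite{AS} identified it with the sphere at infinity, and A. Ancona \cite{Ancona} did the same for weakly coercive operators.

The surface of Cao and He is the half-plane $\Sigma=\Real\times(0,\infty)$ with the metric
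\[
ds^2=P(y)(dx^2+dy^2),\qquad
P(y)=\frac{e^{4y}+10e^{2y}+1}{4(e^{2y}-1)^2}=\frac14+\frac{3}{4\sinh^2y}.
\]
Its curvature tends to zero as $y\to\infty$, so it is not pinched. We have
\[
\calL=\Delta-1=P^{-1}L,\qquad L=\pd_x^2+\pd_y^2-P(y).
\]
Let $G$ be the minimal Green's function of $\calL$, let $z_0=(0,1)$, and let $K(z,\zeta)=G(z,\zeta)/G(z_0,\zeta)$ be the Martin kernel.

By means of the map $z\mapsto z/(1+\abs z)$, where $\abs{z}$ is the Euclidean norm, we regard $\Sigma$ as the interior of the closed half disk
\[
D=\set{(u,v)\in\Real^2: u^2+v^2\le1,\ v\ge0}.
\]
The boundary $\pd D$ has two parts. The open diameter corresponds to the line $\set{y=0}$; we denote it by $\Real$ and write $\xi$ for $(\xi,0)$. The rest is the closed arc
\[
S=\set{\omega_\theta=(\cos\theta,\sin\theta):0\le\theta\le\pi}.
\]
A sequence $\zeta_n\in\Sigma$ tends to $\omega_\theta$ exactly when $\abs{\zeta_n}\to\infty$ and $\zeta_n/\abs{\zeta_n}\to\omega_\theta$. Thus the $y$-axis ends at $\omega_{\pi/2}$, and the ray $y=x\tan\theta$ ends at $\omega_\theta$.

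The main theorem is \cite[Theorem 1.1]{CH}. We state it together with the minimality of the boundary and the form of the kernels on $S$, which are found in \cite[Section 6]{CH}.

\begin{thm}\label{thm:Martin}
The identity map of $\Sigma$ extends to a homeomorphism from $D$ onto the Martin compactification $\hat\Sigma$ associated with $\calL$. Every point of the Martin boundary is minimal. For $0\le\theta\le\pi$ we have
\begin{equation}\label{eqn:Ktheta}
K((x,y),\omega_\theta)=e^{\frac12x\cos\theta}\,\psi_\theta(y),
\end{equation}
where $\psi_\theta$ is the unique solution on $(0,\infty)$ of
\begin{equation}\label{eqn:ode}
\psi''=\left(P-\tfrac14\cos^2\theta\right)\psi,\qquad \psi(0+)=0,\quad\psi(1)=1.
\end{equation}
\end{thm}

The next statement gives \cite[Theorem 1.3]{CH}.

\begin{thm}\label{thm:geometric}
The identity map of $\Sigma$ extends to a homeomorphism from the geometric compactification $\tilde\Sigma$ onto $D$, and hence onto $\hat\Sigma$.
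\end{thm}

Cao and He apply the Martin representation to characterize the solution
\[
W_0(y)=\frac{(e^y-1)^2}{e^{y/2}\sqrt{e^{2y}-1}}=\sqrt{2\sinh y}\,\tanh\frac y2 .
\]
We prove their uniqueness theorem in the following form.

\begin{thm}\label{thm:unique}
Let $W\ge0$ solve $\calL W=0$ on $\Sigma$. Assume that $W$ vanishes on $\set{y=0}$, or merely that $y^{1/2}W(x,y)\to0$ as $y\to0$ for each $x$. If
\begin{equation}\label{eqn:growth}
\limsup_{y\to\infty}\left(\pd_yW-\tfrac12W\right)(a,y)\ge0
\end{equation}
for some $a\in\Real$, then $W=cW_0$ with a constant $c\ge0$.
\end{thm}

\begin{remark}
\begin{enumerate}[(a)]
\item The growth hypothesis printed in \cite[Theorem 1.8]{CH} is that
\begin{equation}\label{eqn:printed}
W(a,y)\ge W(a,b)\,e^{(y-b)/2}\quad\text{for all }y\ge b
\end{equation}
holds at one point $(a,b)$. Read literally, that statement is false; see Remark \ref{rem:counter}. The proof in \cite{CH} works with the stronger condition $(\pd_yW-\frac12W)(a,y)\ge0$ for all $y\ge b$, which implies \eqref{eqn:growth}. It also suffices to have \eqref{eqn:printed} for one $a$ and arbitrarily large $b$, as one sees by differentiating at $y=b$.
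\item The rigidity theorem of \cite{CHsoliton} relies on the version with $\pd_yW\ge\frac12\coth(y)W$. This condition implies \eqref{eqn:growth} as well.
\end{enumerate}
\end{remark}

The only earlier proof of Theorem \ref{thm:Martin} known to us is the one in \cite{CH}. It solves a singular Sturm--Liouville problem, writes $G$ as an integral of hypergeometric functions, expands this integral separately along three families of paths, and appeals to Ancona's theory near $\set{y=0}$.

Our argument has two steps. First, the substitution $W=y^{3/2}u$ turns $LW=0$ into an equation with smooth coefficients on $\Real^5$. The line $\set{y=0}$ becomes an interior axis and needs no boundary analysis. Second, the lifted Green's function $\Gamma$ is a time integral of a heat kernel, and at a large distance $R$ this integral concentrates at $t/R=1$. This gives the limit of $\pd_x\log\Gamma$, after which \eqref{eqn:ode} determines the Martin kernel. The heat kernel is needed only up to a polynomial factor, and one estimate covers all sequences tending to $S$, including tangential ones. The spectral formula for $G$ and the expansions obtained in \cite{CH} are neither used nor recovered.

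\begin{remark}
The tools are not new. The closest model for our strategy is the work of I. Ignatiouk-Robert \cite{IR} on killed random walks in a half-space, where rough estimates give a ratio limit in the translation invariant directions and a one-dimensional uniqueness theorem finishes the proof. Removing a singular coefficient by adding dimensions is the device of A. Weinstein's axially symmetric potential theory \cite{Weinstein}. Heat kernel bounds like Lemma \ref{lem:heat} are known in greater generality, see E. M. Ouhabaz \cite{Ouhabaz}; we include a proof by the exponential weight method of E. B. Davies \cite{Davies}. The study of Martin boundaries of products goes back to S. A. Molchanov \cite{Molchanov}, and general theorems for skew products, based on parabolic Martin kernels, are due to M. Murata and T. Tsuchida \cite{MT}. We use no theorem from these papers.
\end{remark}

Theorem \ref{thm:Martin} is proved in Sections \ref{sec:Green}--\ref{sec:Martin}, and Theorem \ref{thm:unique} in Section \ref{sec:unique}. These sections are independent of Section \ref{sec:geometric}, which treats Theorem \ref{thm:geometric}.

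\section{Preliminaries}

In this section we list the general facts that we assume, besides the maximum principle, Harnack's inequality and interior regularity estimates. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{The two compactifications}
The area element of $\Sigma$ is $P\,dx\,dy$, so $G$ is also the minimal Green's function of $L$ for Lebesgue measure. It is the increasing limit of the Dirichlet Green's functions $G_j$ of an exhaustion by smooth relatively compact domains $\Omega_j$.

The Martin compactification $\hat\Sigma$ is a compact metrizable space in which $\Sigma$ is open and dense. A sequence $\zeta_n$ leaving every compact subset of $\Sigma$ converges in $\hat\Sigma$ if and only if $K(\cdot,\zeta_n)$ converges pointwise, and the boundary points $\omega$ correspond bijectively to the limit functions $K(\cdot,\omega)$. The point $\omega$ is \emph{minimal} if every solution between $0$ and $K(\cdot,\omega)$ is a multiple of $K(\cdot,\omega)$. For the following general theorem see \cite[Theorem 1.10]{Murata} or \cite[Section 6]{Taylor}.

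\begin{thm}[Martin representation]\label{thm:rep}
For each solution $W\ge0$ of $\calL W=0$ there is a unique finite Borel measure $\nu_W\ge 0$ on the Martin boundary, carried by the minimal points, such that $W=\int K(\cdot,\omega)\,d\nu_W(\omega)$.
\end{thm}

The geometric boundary of a Cartan--Hadamard manifold consists of the classes of asymptotic geodesic rays, that is, of rays at finite Hausdorff distance from each other. Each class contains exactly one ray issuing from a given point $z_0$. A sequence $z_n$ converges to the class of this ray when $z_n$ leaves every compact set and the initial directions of the segments from $z_0$ to $z_n$ converge to that of the ray. See \cite{EO}.

\subsection{Heat kernels on $\Real^4$}
Let $V\ge0$ be a smooth function on $\Real^4$, bounded together with its derivatives. The semigroup $e^{t(\Delta_{\Real^4}+V)}$ has a smooth symmetric kernel $k_t(Y,Z)$. The Feynman--Kac formula, see \cite{Simon}, gives
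\begin{equation}\label{eqn:FK}
\gamma_t(Y-Z)\le k_t(Y,Z)\le e^{t\sup V}\gamma_t(Y-Z),\qquad
\gamma_t(Y)=\frac{e^{-\abs Y^2/4t}}{(4\pi t)^{2}}.
\end{equation}
We also recall Hardy's inequality
\begin{equation}\label{eqn:Hardy}
\int_{\Real^4}\frac{f^2}{\abs Y^2}\,dY\le\int_{\Real^4}\abs{\nabla f}^2dY,\qquad f\in H^1(\Real^4).
\end{equation}

\section{Geometric compactification of $\Sigma$}\label{sec:geometric}

In this section we prove Theorem \ref{thm:geometric} by locating the endpoints of the geodesic rays from $z_0$.

Since $P\ge cy^{-2}$, the metric dominates a multiple of the Poincar\'e metric and is complete. As a sum of two log-convex functions, $P$ is log-convex, so the curvature $-(\log P)''/2P$ is non-positive. Hence $\Sigma$ is a Cartan--Hadamard surface.

\begin{proposition}\label{prop:rays}
Every geodesic ray from $z_0$ converges in $D$ to a point of $\pd D$, and each point of $\pd D$ is the endpoint of exactly one such ray.
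\end{proposition}

\begin{proof}
In the parameter $\tau$ defined by $d\tau=ds/P$, a geodesic satisfies
\[
\dot x=\kappa,\qquad \dot y^2=P(y)-\kappa^2,\qquad \ddot y=\tfrac12P'(y)<0
\]
with a constant $\kappa$. Note that $P$ decreases from $\infty$ to $\frac14$. For each $\theta\in[0,\pi]$ exactly one ray from $z_0$ starts upward with $\kappa=\frac12\cos\theta$. Along it $\dot y$ never vanishes, both $\tau$ and $y$ tend to infinity, and $(\dot x,\dot y)\to\frac12\omega_\theta$. So this ray ends at $\omega_\theta$.

Any other ray either starts with $\dot y\le0$, or has $\kappa^2>\frac14$ and hence bounded height. In both cases the equation for $\ddot y$ shows that $\dot y$ becomes negative. By concavity $y$ then tends to $0$ at a finite value of $\tau$, so the ray ends at some $\xi\in\Real$. Near the end $dx/dy=O(y)$, and so $x-\xi=O(y^2)$. The distance from $(x,y)$ to $(\xi,y)$ is therefore $O(y)$, and the ray is asymptotic to the downward vertical ray $\set{\xi}\times(0,1]$.

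Conversely, for each $\xi$ exactly one ray from $z_0$ is asymptotic to this vertical ray. It stays at bounded Poincar\'e distance from it, and therefore ends at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Proposition \ref{prop:rays} extends the identity to a bijection $\tilde\Sigma\to D$. Both spaces are compact and metrizable, with $\Sigma$ dense. So it suffices to show that if $z_n\in\Sigma$ converges in $\tilde\Sigma$ to the ray $\sigma$ from $z_0$, then $z_n$ converges in $D$ to the endpoint $\omega$ of $\sigma$.

Suppose that a subsequence tends to $\omega'\in\pd D$ with $\omega'\ne\omega$. Choose two points separating $\omega$ from $\omega'$ on the circle $\pd D$. The rays from $z_0$ to these points form a crosscut that separates $\omega$ from $\omega'$ in $D$. They also divide $\Sigma$ into two sectors in geodesic polar coordinates, and for large $n$ the point $z_n$ lies in the same sector as $\sigma$. This is a contradiction.
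\end{proof}

\section{The minimal Green's function and its lift to $\Real^5$}\label{sec:Green}

In this section we express $G$ through the Green's function of an operator without singularities, see Proposition \ref{prop:Green}.

Write points of $\Real^5=\Real\times\Real^4$ as $p=(x,Y)$ and $q=(\xi,Z)$, and put $y=\abs Y$, $\eta=\abs Z$. We regard a function $u(x,y)$ as a function of $p$. Since
\[
\pd_y^2(y^{3/2}u)=y^{3/2}\Big(u_{yy}+\frac3y\,u_y+\frac{3}{4y^2}\,u\Big),
\]
we have
\begin{equation}\label{eqn:lift}
L(y^{3/2}u)=y^{3/2}\calA u,\qquad \calA=\Delta_{\Real^5}+V-\frac14,\qquad
V=\frac34\Big(\frac1{y^2}-\frac1{\sinh^2y}\Big).
\end{equation}
The poles in $V$ cancel, leaving an even analytic function of $y\in\Real$. Thus $V$ is smooth on $\Real^4$ and bounded together with its derivatives. Clearly $0\le V\le\abs Y^{-2}$. Let $k_t$ be the heat kernel of $\Delta_{\Real^4}+V$, and define $m_t$ by
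\[
k_t(Y,Z)=m_t(Y,Z)\,\gamma_t(Y-Z).
\]

\begin{lemma}\label{lem:heat}
We have $1\le m_t(Y,Z)\le C(1+t)^2$ for all $t>0$ and $Y,Z\in\Real^4$.
\end{lemma}

\begin{proof}
By \eqref{eqn:FK}, only the upper bound for $t\ge2$ needs proof. For $v,Z\in\Real^4$ consider $f_t(X)=f_t^{v,Z}(X)=e^{v\cdot(X-Z)}k_t(X,Z)$. It satisfies
\[
\pd_tf=\Delta_{\Real^4}f-2v\cdot\nabla f+(\abs v^2+V)f.
\]
By \eqref{eqn:FK} and interior estimates, $f_t$ and its derivatives have Gaussian decay in $X$, locally uniformly in $t>0$. Integration by parts and \eqref{eqn:Hardy} give
\[
\frac12\frac{d}{dt}\norm{f_t}_2^2=\int\left(Vf_t^2-\abs{\nabla f_t}^2\right)+\abs v^2\norm{f_t}_2^2\le\abs v^2\norm{f_t}_2^2 .
\]
The identity $e^{v\cdot X}\gamma_1(X)=e^{\abs v^2}\gamma_1(X-2v)$ and \eqref{eqn:FK} show that $\norm{f_1}_2\le Ce^{\abs v^2}$. Hence $\norm{f_t}_2\le Ce^{\abs v^2t}$ for $t\ge1$, with $C$ independent of $v$ and $Z$. For $t\ge2$, the semigroup law and the Cauchy--Schwarz inequality now yield
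\[
e^{v\cdot(Y-Z)}k_t(Y,Z)=\int_{\Real^4} f_{t/2}^{-v,Y}\,f_{t/2}^{v,Z}\,dX\le Ce^{\abs v^2t}.
\]
Taking $v=(Y-Z)/2t$ gives $k_t(Y,Z)\le Ce^{-\abs{Y-Z}^2/4t}$, that is, $m_t\le Ct^2$.
\end{proof}

The heat kernel of $\calA$ is the product of $e^{-t/4}$, the Gauss kernel in $x$, and $k_t$. Integrating in time, we obtain the kernel of $(-\calA)^{-1}$:
\begin{equation}\label{eqn:Gamma}
\Gamma(p,q)=\int_0^\infty(4\pi t)^{-5/2}e^{-\frac{R^2}{4t}-\frac t4}\,m_t(Y,Z)\,dt,\qquad R=\abs{p-q}.
\end{equation}
By Lemma \ref{lem:heat}, $\Gamma$ is finite, positive and continuous for $p\ne q$. It satisfies $-\calA\Gamma(\cdot,q)=\delta_q$, and it is unchanged when $Y$ and $Z$ are rotated together. Moreover,
\begin{equation}\label{eqn:bounds}
\Gamma\ge cR^{-3}\quad\text{for }R\le1,\qquad\qquad \Gamma\le Ce^{-R/4}\quad\text{for }R\ge1.
\end{equation}
For the first bound, integrate only over $R^2\le t\le2R^2$. For the second, note that $\frac{R^2}{4t}+\frac t4\ge\frac R4+\frac1{8t}+\frac t8$ when $R\ge1$.

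For distinct points $z=(x,y)$ and $\zeta=(\xi,\eta)$ of the \emph{closed} half-plane, set
\begin{equation}\label{eqn:g}
g(z,\zeta)=\int_{\sph^3}\Gamma\big((x,Y),(\xi,\eta E)\big)\,dE,
\end{equation}
where $Y$ is any vector of length $y$ and $dE$ is surface measure. The two arguments of $\Gamma$ are at distance at least $\abs{z-\zeta}$, so $g$ is positive and continuous off the diagonal.

\begin{proposition}\label{prop:Green}
For distinct $z,\zeta\in\Sigma$ we have $G(z,\zeta)=(y\eta)^{3/2}g(z,\zeta)$.
\end{proposition}

\begin{proof}
Let $0\le f\in C_c^\infty(\Sigma)$. Since $dq=\eta^3\,d\xi\,d\eta\,dE$, we have
\[
h(z):=\int_\Sigma(y\eta)^{3/2}g(z,\zeta)f(\zeta)\,d\xi\,d\eta
=y^{3/2}\int_{\Real^5}\Gamma(p,q)\,\eta^{-3/2}f(\xi,\eta)\,dq .
\]
The last integral is smooth in $p\in\Real^5$ and decays exponentially by \eqref{eqn:bounds}. So $h(z)\to0$ as $z$ leaves the compact subsets of $\Sigma$, and $-Lh=f$ by \eqref{eqn:lift}. As $P>0$, the maximum principle on $\Omega_j$ gives
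\[
0\le h-\int_{\Omega_j}G_j(\cdot,\zeta)f(\zeta)\,d\xi\,d\eta\le\max_{\pd\Omega_j}h\longrightarrow0 .
\]
Thus the two kernels have the same integral against every $f$.
\end{proof}

\section{Asymptotic behavior of the Green's function}\label{sec:asymptotic}

In this section we apply Laplace's method to \eqref{eqn:Gamma}. The following is the only asymptotic formula for $\Gamma$ that we need.

\begin{thm}\label{thm:ratio}
As $R=\abs{p-q}\to\infty$, uniformly in $p$ and $q$,
\[
\frac{\pd_x\Gamma(p,q)}{\Gamma(p,q)}=\frac{\xi-x}{2R}+o(1).
\]
\end{thm}

\begin{proof}
Since $m_t$ does not depend on $x$, differentiating \eqref{eqn:Gamma} in $x$ multiplies the integrand by $(\xi-x)/2t$. After differentiating, substitute $t=Rr$. Then
\[
\frac{R^2}{4t}+\frac t4=\frac R2+R\varphi(r),\qquad\varphi(r)=\frac{(r-1)^2}{4r},
\]
and therefore
\[
\frac{\pd_x\Gamma}{\Gamma}=\frac{\xi-x}{2R}\cdot\frac{\int_0^\infty r^{-1}w(r)\,dr}{\int_0^\infty w(r)\,dr},
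\qquad w(r)=r^{-5/2}e^{-R\varphi(r)}m_{Rr}(Y,Z).
\]
As $\abs{\xi-x}\le R$, it suffices to show that the quotient of integrals tends to $1$ uniformly.

Let $R\ge1$. On the interval $1\le r\le1+R^{-1/2}$ we have $R\varphi\le\frac14$, so the lower bound in Lemma \ref{lem:heat} gives $\int_0^\infty w\,dr\ge cR^{-1/2}$. Given $\eps>0$, there is $\delta>0$ such that $\varphi\ge\delta$ on $T=\set{r>0:\abs{r^{-1}-1}\ge\eps}$. The upper bound in Lemma \ref{lem:heat} gives
\[
\int_T\abs{r^{-1}-1}w\,dr\le CR^2e^{-(R-1)\delta}\int_0^\infty\abs{r^{-1}-1}r^{-5/2}(1+r)^2e^{-\varphi(r)}dr,
\]
and the last integral is finite. Hence the quotient differs from $1$ by at most $\eps+CR^{5/2}e^{-(R-1)\delta}$, which is less than $2\eps$ for large $R$.
\end{proof}

\section{The Martin kernels and the Martin boundary}\label{sec:Martin}

In this section we compute the limits of the Martin kernel and then prove Theorem \ref{thm:Martin}. By Proposition \ref{prop:Green},
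\begin{equation}\label{eqn:K}
K(z,\zeta)=y^{3/2}\,\frac{g(z,\zeta)}{g(z_0,\zeta)} .
\end{equation}

\begin{proposition}\label{prop:kernel}
Let $\zeta_n=(\xi_n,\eta_n)\in\Sigma$ converge in $D$ to $\omega\in\pd D$. Then $K(\cdot,\zeta_n)$ converges pointwise to a function $K(\cdot,\omega)$, which is given as follows.
\begin{enumerate}[(a)]
\item If $\omega=\xi\in\Real$, then
\begin{equation}\label{eqn:Kxi}
K((x,y),\xi)=N(\xi)\,y^{3/2}\,\Gamma\big((x,Y),(\xi,0)\big),
\end{equation}
where $N$ is positive and continuous on $\Real$.
\item If $\omega=\omega_\theta\in S$, then \eqref{eqn:Ktheta} holds. Moreover $\psi_\theta>0$, and $\psi_\theta(y)=O(y^{3/2})$ as $y\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{eqn:K} and the continuity of $g$ up to $\eta=0$.

For (b), note first that \eqref{eqn:ode} has at most one solution. Indeed, its coefficient is positive, so the difference of two solutions vanishes on $(0,1)$ by the maximum principle, and then everywhere.

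All the poles $q=(\xi_n,\eta_nE)$ in \eqref{eqn:g} have norm $\abs{\zeta_n}$. Hence
\[
u_n(p)=\frac{g((x,\abs Y),\zeta_n)}{g(z_0,\zeta_n)}
\]
is a positive solution of $\calA u_n=0$ on the whole ball $\set{\abs p<\abs{\zeta_n}}$ of $\Real^5$. It equals $1$ where $x=0$ and $\abs Y=1$. By Harnack's inequality and interior estimates, every subsequence has a further subsequence converging in $C^2_{\mathrm{loc}}(\Real^5)$ to a positive solution $u=u(x,y)$.

For fixed $p$ we have $(\xi_n-x)/\abs{p-q}\to\cos\theta$ uniformly in $E$. Theorem \ref{thm:ratio} therefore gives
\[
\abs{\pd_x\Gamma(p,q)-\tfrac12\cos\theta\;\Gamma(p,q)}\le\eps_n\Gamma(p,q),
\]
with $\eps_n\to0$ independent of $E$. Integrate over $\sph^3$, divide by $g(z_0,\zeta_n)$ and pass to the limit. The result is $\pd_xu=\frac12\cos\theta\;u$, so that
\[
y^{3/2}u(x,y)=e^{\frac12x\cos\theta}\psi(y)
\]
with $\psi>0$ and $\psi(1)=1$. Since $u$ is continuous across the axis $\set{Y=0}$, we have $\psi=O(y^{3/2})$ as $y\to0$. By \eqref{eqn:lift}, $\psi$ solves \eqref{eqn:ode}. Thus $\psi_\theta$ exists, and the limit does not depend on the subsequence.
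\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Martin}: the homeomorphism]
By Proposition \ref{prop:kernel}, the inclusion $\Sigma\to\hat\Sigma$ has a limit in the Martin boundary at each point of $\pd D$. So it extends to a continuous map $D\to\hat\Sigma$. The image is compact and dense, hence all of $\hat\Sigma$.

The map is also injective. By \eqref{eqn:bounds} and \eqref{eqn:Kxi}, $K((\xi,y),\xi)\to\infty$ as $y\to0$, while $K((\xi,y),\omega)=O(y^{3/2})$ for every other $\omega\in\pd D$. The kernels \eqref{eqn:Ktheta} are distinguished from each other by their dependence on $x$. A continuous bijection of compact metric spaces is a homeomorphism.
\end{proof}

From now on the measures $\nu_W$ of Theorem \ref{thm:rep} are regarded as measures on $\pd D$. The next lemma serves both for minimality and for Theorem \ref{thm:unique}.

\begin{lemma}\label{lem:mass}
Let $W\ge0$ solve $\calL W=0$, and let $U\subset\Real$ be open. If $y^{1/2}W(x,y)\to0$ as $y\to0$ for each $x\in U$, then $\nu_W(U)=0$.
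\end{lemma}

\begin{proof}
Otherwise some compact interval in $U$ has positive mass. Bisect it repeatedly, keeping each time a closed half of largest mass. We obtain nested intervals $I_j$ of lengths $\ell_j\to0$, shrinking to a point $x\in U$, with $\nu_W(I_j)\ge c\ell_j$. For large $j$ and $\xi\in I_j$, formulas \eqref{eqn:bounds} and \eqref{eqn:Kxi} give $K((x,\ell_j),\xi)\ge c\ell_j^{-3/2}$. Hence $W(x,\ell_j)\ge c\ell_j^{-1/2}$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Martin}: minimality]
Let $\omega\in\pd D$, $W=K(\cdot,\omega)$ and $\nu=\nu_W$. The measure $\nu$ is non-zero and carried by minimal points, so it suffices to show that it is concentrated at $\omega$.

If $\omega=\xi\in\Real$, then $\nu(\Real\setminus\set\xi)=0$ by Lemma \ref{lem:mass}. By \eqref{eqn:Ktheta},
\[
2\nu(S)\le\int_S2\cosh\left(\tfrac12x\cos\alpha\right)d\nu(\omega_\alpha)\le W(x,1)+W(-x,1).
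\]
The right side tends to $0$ as $x\to\infty$ by \eqref{eqn:bounds}, so $\nu(S)=0$.

If $\omega=\omega_\theta$, then $\nu(\Real)=0$ by Lemma \ref{lem:mass}. On the line $y=1$ the representation of $W$ becomes
\[
1=\int_Se^{\frac12x(\cos\alpha-\cos\theta)}\,d\nu(\omega_\alpha)\qquad\text{for all }x\in\Real .
\]
Differentiating twice at $x=0$ gives $\int_S(\cos\alpha-\cos\theta)^2d\nu=0$. Thus $\nu$ is concentrated at $\omega_\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The logarithmic derivative
\[
\rho=\frac{W_0'}{W_0}=\frac12\coth y+\frac1{\sinh y}
\]
satisfies $\rho'+\rho^2=P$. Hence $W_0''=PW_0$ and $\psi_{\pi/2}=W_0/W_0(1)$. As $y\to\infty$ we have $W_0\sim e^{y/2}$ and $\rho=\frac12+O(e^{-y})$.

By Lemma \ref{lem:mass}, the measure $\nu=\nu_W$ is carried by $S$, so
\[
W(x,y)=\int_Se^{\frac12x\cos\theta}\psi_\theta(y)\,d\nu(\omega_\theta).
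\]
Each $\psi_\theta$ is positive and convex and vanishes at $0$, so it is increasing. For $y\ge1$ it follows that
\[
W_{xx}(a,y)\ge\delta:=\frac14\int_S\cos^2\theta\;e^{\frac12a\cos\theta}\,d\nu(\omega_\theta).
\]
If $\delta=0$, then $\nu$ is concentrated at $\omega_{\pi/2}$ and $W$ is a multiple of $W_0$, as claimed.

Suppose that $\delta>0$. Put $f(y)=W(a,y)$ and $J=f'W_0-fW_0'$. For $y\ge1$,
\[
J'=(f''-Pf)W_0=-W_{xx}(a,y)\,W_0\le-\delta W_0 .
\]
Since $\int_1^yW_0\sim2W_0(y)\to\infty$, we get $J\le-\delta W_0$ for large $y$. In particular $f/W_0$ is eventually decreasing, so $f=O(e^{y/2})$. Therefore
\[
f'-\tfrac12f=\frac J{W_0}+\left(\rho-\tfrac12\right)f\le-\delta+O(e^{-y/2}),
\]
which contradicts \eqref{eqn:growth}.
\end{proof}

\begin{remark}\label{rem:counter}
Inequality \eqref{eqn:printed} at a single point does not imply uniqueness. The function
\[
W(x,y)=W_0(y)+e^{x/2}\psi_0(y)
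\]
is a positive solution that vanishes on $\set{y=0}$ and is not a multiple of $W_0$. The continuous function $F(y)=e^{-y/2}W(0,y)$ has $F(0+)=0$ and $\liminf_{y\to\infty}F(y)\ge1$. So there is a largest $b>0$ with $F(b)=\frac12$, and then $F(y)\ge F(b)$ for all $y\ge b$. This is \eqref{eqn:printed} at the point $(0,b)$.
\end{remark}

\end{document}
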